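\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\Si}{\Sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\bCP}{\overline{\mathbb{CP}}{}^2}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\gsh}{g_{\mathrm{sh}}}

\begin{document}

\title[Singular sets on exotic families]{Singular sets of stable maps on exotic families of $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalm\'ar and Stipsicz distinguished pairs of homeomorphic $4$-manifolds by the least genus of a singular component of a stable map into $\R^3$. We realize every finite list of values of this invariant by homeomorphic knot traces. We also show that it takes infinitely many values on one compact non-orientable $4$-manifold with $H_2\cong\Z$, and every finite value on one closed simply connected $4$-manifold.
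\end{abstract}

\maketitle

\section{Introduction}

Gauge theory detects a smooth structure on a $4$-manifold most concretely through the adjunction inequality, which bounds from below the genus of a surface in a given homology class. The singular set of a generic map from a $4$-manifold to $\R^3$ is an embedded surface, and Saeki \cite{Sa} showed that it can be prescribed with great freedom. Kalm\'ar and Stipsicz \cite{KS} combined these two facts and distinguished exotic pairs by their singular sets. In the present paper we study how much their invariants can vary within one homeomorphism type.

We first recall the definitions. Call a stable map $f\colon X\to\R^3$ \emph{admissible} if its singular set is a closed orientable surface. If $\del X\ne\emptyset$, we require that $f$ has no singularities near $\del X$ and is the restriction of a stable map on a manifold without boundary. A \emph{fold map} has only singularities of the form $(x,y,z,v)\mapsto(x^2\pm y^2,z,v)$, which are called \emph{definite} or \emph{indefinite} according to the sign.

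\begin{defn}[\cite{KS}]
For $A\subset H_2(X;\Z)$ and $k\geq1$, let $\sg^k(X,A)$ be the least $g$ such that some admissible map has $k$ singular components, each of genus at most $g$ and each representing a class in $A$. If there is no such $g$, put $\sg^k(X,A)=\infty$.
\end{defn}

A second version in \cite{KS} allows only fold maps and counts only definite components. Our results hold for both versions, since our lower bounds apply to all embedded surfaces and our upper bounds come from definite components of fold maps. When $H_2(X;\Z)\cong\Z$, the set $A$ will always consist of the two generators.

The \emph{trace} $X_r(J)$ of a knot $J$ is obtained by attaching an $r$-framed $2$-handle to $D^4$ along $J$. The \emph{shake genus} $\gsh^r(J)$ is the least genus of a connected surface generating its second homology. It is at most the slice genus $g_4(J)$. Building on \cite{Ak,AM}, the main theorem of \cite{KS} gives homeomorphic $(-1)$-traces $X_1,X_2$ with
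\[
\sg^1(X_1,A)=0<\sg^1(X_2,A)<\infty .
\]

Several related constructions are known. Yasui \cite{Ya1} found exotic pairs of traces for every framing; the slice genera in his pairs differ by one. Further pairs were detected in \cite{HMP,RW,HW}. Akbulut and Yasui \cite{AY1} constructed any finite number of homeomorphic manifolds with $b_2=1$ and distinct minimal genera, using handlebodies in which the numbers of $1$- and $2$-handles grow with the size of the family. Infinite exotic families with $b_2=1$ were given by Yasui \cite{Ya2} and, among $0$-traces, by Nakamura \cite{Na}, but the minimal genus is constant in these families. Infinite families distinguished by minimal genera are known with $b_2=2$ \cite{AY2} and among open manifolds \cite{Go2}.

Our first result says that a single $2$-handle suffices for any finite list of genera.

\begin{thm}\label{thm:traces}
Let $r\neq0$ and $g_1,\dots,g_m\geq0$ be integers. There are knots $J_1,\dots,J_m$ whose traces $X_i=X_r(J_i)$ are pairwise homeomorphic and satisfy
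\[
\sg^1(X_i,A)=\gsh^r(J_i)=g_4(J_i)=g_i\qquad(i=1,\dots,m).
\]
The same holds for $r=0$ if all the $g_i$ are positive.
\end{thm}

If we keep only the condition on $H_2$, the family can be made infinite.

\begin{thm}\label{thm:infinite}
There are pairwise homeomorphic smooth, compact, non-orientable $4$-manifolds $N_1,N_2,\dots$ with $H_2(N_n;\Z)\cong\Z$ such that
\[
\sg^1(N_1,A)<\sg^1(N_2,A)<\cdots<\infty .
\]
\end{thm}

\begin{rem}
For $r=0$ Theorem~\ref{thm:traces} cannot be extended to an unbounded list, since the generator is then represented in the boundary, cf.\ \cite{Na}. We do not know whether it can be so extended for $r\ne0$, or more generally whether Theorem~\ref{thm:infinite} has an orientable version.
\end{rem}

For closed manifolds and the set $A$ of classes of square $-1$, it is shown in \cite{KS} that, for some $k\leq4$, the invariant $\sg^k$ vanishes on one member of an exotic pair and is finite and positive on the other. Standard facts about knot surgery give $k=1$ and all values.

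\begin{thm}\label{thm:closed}
For every $g\geq0$ there is a smooth $4$-manifold $W_g$ homeomorphic to $5\CP\#29\bCP$ with $\sg^1(W_g,A)=g$, where $A$ is the set of all classes of square $-1$.
\end{thm}

Finally, a fold map induces a stable framing of $\del X$. Consider the admissible fold maps for which this framing is canonical in the sense of \cite{KiMe}. For each of them take the largest genus of a definite component, and let $\sg(X,\mathcal A)$ be the minimum of these numbers. An exotic pair on which this invariant is respectively zero and positive is given in \cite{KS}.

\begin{thm}\label{thm:canonical}
For $r=-1$ the manifolds of Theorem~\ref{thm:traces} satisfy $\sg(X_i,\mathcal A)=g_i$.
\end{thm}

The knots $J_i$ come from one Kirby diagram which can be simplified in $m$ different ways. For two knots this is the principle behind \cite{Ak,Ya1} and the RBG links of \cite{MP}. Our way of raising the genus is modelled on the Mazur pattern, as used in \cite{Ya1}. The new point is to do this to one knot while changing all the others only by concordances. For this we use iterated commutators of the kind familiar from claspers and gropes \cite{Ha,CT}. Theorem~\ref{thm:infinite} combines knot surgery \cite{FS} with the handle modifications of \cite{AY1} and a genus bound in a covering space. For other uses of such bounds see \cite{DHHRS,Ba}.

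We construct the traces in Section~\ref{sec:traces} and the infinite family in Section~\ref{sec:infinite}. Section~\ref{sec:maps} supplies the fold maps and proves Theorems~\ref{thm:traces}, \ref{thm:infinite} and \ref{thm:closed}. Section~\ref{sec:framings} proves Theorem~\ref{thm:canonical}. A local calculation with Legendrian knots is left to the Appendix.

\section{Exotic knot traces with prescribed genera}\label{sec:traces}

\begin{thm}\label{thm:knots}
For $r$ and $g_1,\dots,g_m$ as in Theorem~\ref{thm:traces} there are knots $J_i$ with pairwise homeomorphic $r$-traces and $\gsh^r(J_i)=g_4(J_i)=g_i$.
\end{thm}

We use three standard facts.
\begin{itemize}
\item Concordant knots have equal shake genera, since each trace embeds in the other by a map inducing an isomorphism on $H_2$.
\item If $J$ has a Legendrian representative with $\tb\geq r+1$, then the adjunction inequality for Stein domains \cite{AM,LM} gives
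\begin{equation}\label{eq:adj}
\tb+|\rot|\leq2\gsh^r(J)-1 .
\end{equation}
\item Suppose that $a,b$ are $0$-framed components of a Kirby diagram and that $a$ bounds a disk meeting $b$ once. The other strands through this disk can be removed by sliding them over $b$. Then $a\cup b$ can be erased, which splits off a summand $S^2\times S^2$ \cite{GS}. We call this \emph{cancelling} the pair along the disk.
\end{itemize}

Let $u,v$ be disjoint framed knots joined by an arc $\alpha$. Push a finger of $v$ along $\alpha$ until it touches $u$ in one point, with distinct tangent lines there. The finger may be twisted about $\alpha$. Take thin annuli with cores $u$ and $v$ which induce the framings and overlap in a square around this point. Their union $F$ is a genus one surface with connected boundary, which we call a \emph{plumbing} of $u$ and $v$ along $\alpha$. We frame $\del F$ by $F$.

In our applications $u$ and $v$ will bound surfaces which induce their framings and miss the interior of $\alpha$. We then drag the surface of $v$ with the finger, and take the annuli normal to the two surfaces. At the point $u\cap v$ the two surfaces leave $F$ on opposite sides.

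The next lemma is proved in the Appendix.

\begin{lem}\label{lem:leg}
Let $L\subset S^3$ be an oriented Legendrian link with its contact framing. Let $\alpha$ be an arc joining distinct components $u,v$ and otherwise disjoint from $L$.
\begin{enumerate}[\rm (1)]
\item For some plumbing $F$ along $\alpha$, the link obtained by replacing $u\cup v$ with $\del F$ has a Legendrian realization with $\tb(\del F)=0$ and $|\rot(\del F)|=1$.
\item For some oriented band sum $w$ of $u$ and $v$ along $\alpha$, the link obtained by replacing $u\cup v$ with $w$ has a Legendrian realization with
\[
\tb(w)=\tb(u)+\tb(v)+2\lk(u,v)+1,\qquad \rot(w)=\rot(u)+\rot(v).
\]
\end{enumerate}
In both cases $\tb$ and $\rot$ of the remaining components are unchanged.
\end{lem}

\subsection*{The initial link}
By taking mirror images we may assume $r\leq0$, and by repeating entries of the list we may assume $m\geq3$. Let $K$ be the unknot if $r<0$ and the right-handed trefoil if $r=0$, and let $g_0$ be its genus. Stabilizing its representative of maximal $\tb$, we make $K$ Legendrian with
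\[
\tb(K)=r,\qquad \tb(K)+|\rot(K)|=2g_0-1 .
\]
Put $n_i=g_i-g_0\geq0$.

Let $Y=\del X_r(K)$. Write the surgery solid torus in $Y$ as $V=D^2\times S^1$, so that the circles $\{pt\}\times S^1$ on $\del V$ are $(r-1)$-framed longitudes of $K$. Choose $m$ interior fibers $\gamma_i=\{p_i\}\times S^1$ with disjoint fibered neighborhoods $V_i$, and set
\[
M=Y-(\gamma_1\cup\dots\cup\gamma_m).
\]
Frame $\gamma_i$ by the product framing minus one. Each $\gamma_i$ is a core of $V$, and on $\del V$ the fiber minus the meridian of $V$ is, up to sign, the meridian of $K$. Hence surgery on any one $\gamma_i$ gives a $3$-sphere $S_i$, in which the dual knot $K_i$ is isotopic to $K$. We identify $S_i-K_i$ with $Y-\gamma_i$, so that $M$ is a subset of every $S_i$. In $S_i$ the curves $\gamma_j$ with $j\neq i$ are, up to isotopy, parallel curves of slope $r-1$ on a torus around $K_i$, and they have framing $r-2$.

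For each $i$ take $n_i$ labels, said to be \emph{of type $i$}. For every label $t$ of type $i$ choose the following curves in $M$.
\begin{itemize}
\item A small meridian $\lambda_t$ of $\gamma_i$ in the interior of $V_i$. In $Y$ it bounds a meridian disk $\Lambda_t$ of $\gamma_i$.
\item For each $j\neq i$, a copy $\mu_{t,j}\subset\del V_j$ of the framing curve of $\gamma_j$. In $S_j$ it bounds a meridian disk $\Delta_{t,j}$ of $K_j$.
\end{itemize}
Frame these curves by their disks. With their centers removed, the disks are radial annuli in $M$. We take the disks $\Lambda_t$ pairwise disjoint, and likewise the disks $\Delta_{t,j}$. Disks of the two kinds do intersect inside the $V_i$.

Fix $i$, and consider in $S_i$ the link formed by the $r$-framed knot $K_i$ and the curves $\lambda_t$, $\mu_{t,j}$ with $t$ of type $i$. It has a Legendrian realization in which all framings are contact framings. Indeed, the boundary of a standard neighborhood of $K$ has two dividing curves of slope $r$, and it can be ruled by Legendrian curves of slope $r-1$ \cite{Ho}. Each ruling curve meets the dividing set twice, so it has $\tb=(r-1)-1$. Take $m-1$ ruling curves for the $\gamma_j$. The $\mu_{t,j}$ are their Legendrian push-offs, and the $\lambda_t$ are Legendrian push-offs of $K$.

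\subsection*{Raising the genus}
For each label $t$, of type $i$ say, we perform three steps.
\begin{enumerate}[(a)]
\item Plumb two of the curves $\mu_{t,j}$, plumb the boundary of the result with a third, and continue until all $m-1$ of them are used. Let $G_t$ be the union of these $m-2$ genus one surfaces, and let $b_t$ be the boundary of the last one.
\item Plumb $\lambda_t$ with $b_t$, by pushing $b_t$. Write the result as $F_t=A_t\cup B_t$, where $A_t$ and $B_t$ are the annuli around $\lambda_t$ and $b_t$.
\item In $S_i$ join $K_i$ to $\del A_t-B_t$ by a band $\beta_t$.
\end{enumerate}
Each arc used here is chosen with its interior in $M$ and disjoint from all disks, plumbings and bands already present, of all types. This is possible: the radial annuli do not separate $M$, and each later step adds, up to collapsing, only an arc. The new surfaces are taken thin. Consequently the only intersections between surfaces with different labels are those of a disk $\Delta_{t',i}$ with $\Lambda_t$ and $A_t$, where $t$ has type $i$. They lie in $V_i$, away from $B_t$.

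The twisting of the fingers and bands of type $i$ is chosen by applying Lemma~\ref{lem:leg} in $S_i$. This can be repeated, because the boundary of a plumbing again has its contact framing. In step (c) we orient the curves $\del F_t$ so that their rotation numbers have a common sign, which is that of $\rot(K)$ if the latter is nonzero. Let $K_i^*\subset S_i$ be the band sum of $K_i$ with all the $\del F_t$ of type $i$.

\begin{lem}\label{lem:genus}
We have $\gsh^r(K_i^*)=g_4(K_i^*)=g_i$.
\end{lem}
\begin{proof}
Cutting the bands and capping off with the surfaces $F_t$ gives a cobordism of genus $n_i$ from $K_i^*$ to $K_i$. So $g_4(K_i^*)\leq g_i$. The $F_t$ of type $i$ are disjoint from each other and from $K_i$, hence the linking numbers in Lemma~\ref{lem:leg}(2) vanish. Thus $K_i^*$ has a Legendrian representative with
\[
\tb=r+n_i,\qquad |\rot|=|\rot(K)|+n_i .
\]
If $n_i\geq1$, then \eqref{eq:adj} gives $\gsh^r(K_i^*)\geq g_i$. If $n_i=0$, then $K_i^*=K$. There is nothing to prove for the unknot, and for the trefoil we apply \eqref{eq:adj} to its representative with $\tb=1$.
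\end{proof}

\begin{lem}\label{lem:disks}
Fix $j$, and consider only labels of type different from $j$. The curves $b_t$ bound pairwise disjoint disks $\Delta^j_t\subset S_j$, which agree with $G_t$ near $b_t$ and whose interiors miss all the surfaces $F_{t'}\cup\beta_{t'}$ with such labels.
\end{lem}
\begin{proof}
One of the plumbings in $G_t$ has $\mu_{t,j}$ as a core. Compressing it along $\Delta_{t,j}$ gives a disk bounded by its boundary. This boundary is a core of the next plumbing, which we compress along the disk just obtained. Continuing, we get a disk bounded by $b_t$ in an arbitrarily small neighborhood of $G_t\cup\Delta_{t,j}$. The disjointness follows because the only surfaces with other labels which meet $\Delta_{t,j}$ have type $j$.
\end{proof}

\subsection*{A common Kirby diagram}
Next we define a partner $a_t$ for each $b_t$. Let $t$ have type $i$. Near the point $\lambda_t\cap b_t$ choose coordinates in which
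\[
A_t=\{|y|\leq1,\ z=0\},\quad B_t=\{|x|\leq1,\ z=0\},\quad G_t=\{x=0,\ z\geq0\}.
\]
The set $E_t=\beta_t\cup\overline{A_t-B_t}$ is a disk which meets $K_i$ in a boundary arc and misses $b_t$. Push $K_i$ across all the disks $E_t$ of type $i$, and call the result $K_i'$. It contains the two segments $\{x=\pm1,\ |y|\leq1,\ z=0\}$ of $\del B_t$. Replacing these segments by the complementary arcs of $\del B_t$, for every $t$ of type $i$, turns $K_i'$ into $K_i^*$.

The disk
\[
D_t=\{|x|\leq2,\ y=0,\ |z|\leq1\}
\]
meets $b_t$ once, and it meets $K_i'$ once in each of the two segments. It lies in the annulus $R_t=\lambda_t\times[-2,2]$ normal to $A_t$. The pair of pants $P_t=\overline{R_t-D_t}$ is disjoint from $K_i'$.

Let $\varphi_i$ be the end of an ambient isotopy of $S_i$ which takes $K_i'$ back to $K_i$ and is supported in a thin neighborhood of the disks $E_t$ of type $i$. We take the support so thin that it misses the other $\gamma_j$, all curves $b_{t'}$ and $\del R_{t'}$, the disks $\Delta_{t'}^j$ with $j\ne i$, and neighborhoods of the $F_{t'}\cup\beta_{t'}\cup R_{t'}$ of other types. Define
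\[
a_t=\varphi_i(\del D_t)\subset M,
\]
with the framing induced by $\varphi_i(D_t)$.

Let $Z$ be the $4$-manifold obtained from $X_r(K)$ by attaching $2$-handles along all the $a_t$ and $b_t$. Put $n=\sum n_i$.

\begin{prop}\label{prop:split}
For every $j$ there is a knot $J_j$ concordant to $K_j^*$ such that
\[
Z\cong X_r(J_j)\,\#\,n(S^2\times S^2).
\]
The resulting splitting of $H_2(Z)$ into $H_2(X_r(J_j))$ and $H_2(n(S^2\times S^2))$ does not depend on $j$.
\end{prop}
\begin{proof}
The curve $b_t$ bounds a surface in $M$. The curve $a_t$ is homologous in $M$ to $\del R_t$, through $\varphi_i(P_t)$, and $R_t\subset M$. So all attaching curves are null-homologous in $M$, and their Seifert framings are the same in every $S_j$. Hence all of them are $0$-framed in every $S_j$.

Cap the cores of the new handles by chains in $M$. The resulting classes span a subgroup $U\subset H_2(Z)$ orthogonal to the generator $h$ of $H_2(X_r(K))$, and $H_2(Z)=\Z h\oplus U$. Since $\gamma_j$ is isotopic to the belt circle of the $2$-handle of $X_r(K)$, the link $K_j\cup\bigcup_t(a_t\cup b_t)\subset S_j$ is a Kirby diagram of $Z$. For every $j$, the components other than $K_j$ span this same subgroup $U$.

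Apply $\varphi_j^{-1}$ to this diagram. It replaces $K_j$ by $K_j'$, replaces $a_t$ by $\del D_t$ for $t$ of type $j$, and fixes the other components. Cancel the pairs of type $j$ along the disks $D_t$. The two slides over $b_t$ replace the two segments of $\del B_t$ by their complementary arcs. So $K_j'$ becomes $K_j^*$, while the pairs of other types stay where they are.

From now on let $t$ have type $i\neq j$. The disk $\Delta_t^j$ meets $a_t$ in the single point $(0,0,1)$, and its interior meets no other remaining component except $K_j^*$. Cancel all remaining pairs along these disks. What is left is a knot $J_j$, obtained by band summing $K_j^*$ with $0$-framed parallel copies of the curves $a_t$, with one band for each copy.

The pairs of pants $\varphi_i(P_t)$ are disjoint from each other and from $K_j^*$. The two components of $\del R_t$ are meridians of $\gamma_i$, on which no surgery is performed in $S_j$. So all these components bound pairwise disjoint disks close to the $\Lambda_t$, and these disks also miss $K_j^*$. Place the pairs of pants at one level of $(S_j-K_j^*)\times[0,1]$ and the disks at a deeper level. This shows that the $a_t$, and hence also their $0$-framed copies, bound disjoint disks there. Cutting the bands of $J_j$ and capping off the copies gives a concordance from $J_j$ to $K_j^*$.

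No handle was slid over the component coming from $K_j$. Therefore the summands $S^2\times S^2$ carry $U$, and the trace of $J_j$ carries $U^\perp=\Z h$. In particular $J_j$ has framing $h\cdot h=r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
The genera of the $J_j$ are given by Lemma~\ref{lem:genus} and concordance invariance.

For the homeomorphisms we use Boyer's theorem \cite[Theorem~0.7 and Proposition~0.8]{Bo}. Let $X,X'$ be smooth, compact and simply connected, with connected boundaries. Suppose that an orientation preserving diffeomorphism $\del X\to\del X'$ and an isometry $H_2(X)\to H_2(X')$ identify the homology exact sequences of $(X,\del X)$ and $(X',\del X')$. Then the diffeomorphism extends to a homeomorphism, provided that $\del X$ is a rational homology sphere or $X\cup-X'$ is spin.

Proposition~\ref{prop:split} identifies each $\del X_r(J_j)$ with $\del Z$. It identifies $H_2(X_r(J_j))$ with $\Z h$, and the relative group $H_2(X_r(J_j),\del)\cong H^2(X_r(J_j))$ with the annihilator of $U$ in $H^2(Z)$. The maps in the exact sequence are induced by those for $Z$, so they do not depend on $j$. If $r\neq0$, then $\del Z$ is a rational homology sphere. If $r=0$, then $Z$ is spin, and each trace induces on $\del Z$ the restriction of the unique spin structure of $Z$. So the union of any two traces is spin. Boyer's theorem applies in both cases.
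\end{proof}

\section{An infinite family with second homology $\Z$}\label{sec:infinite}

Knot surgery along a torus can raise the genus of a class which intersects the torus. In an oriented manifold this requires $b_2\geq2$. In a non-orientable manifold, however, a null-homologous torus can have essential lifts to the orientation cover. This is the idea of the following construction.

We need the $W^+(p)$-modification of Akbulut and Yasui \cite[Section~4]{AY1}. It is performed near a short arc of the attaching circle of a $2$-handle, and it adds a $1$-handle and an algebraically cancelling auxiliary $2$-handle. In effect it replaces the $2$-handle by a contractible manifold attached along the same solid torus. It has two further properties.
\begin{enumerate}[(W1)]
\item It is undone by attaching a $2$-handle and a $3$-handle locally. So the modified manifold embeds in the original one, by the identity away from the handle.
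\item For a Legendrian attaching circle it raises $\tb$ by $p$ and keeps the framing. The auxiliary handle has $\tb=2$ and framing $0$.
\end{enumerate}
The mirror image of the modification also satisfies (W1).

View the Klein bottle $B$ as a circle bundle over the circle. Then $B\times D^2$ is a circle bundle over the solid torus $S^1\times D^2$. Let $c$ be the curve on the boundary of this solid torus which winds twice longitudinally and once meridionally, and let $\nu$ be a solid torus neighborhood of $c$. The bundle is trivial over $\nu$, and we write this part as $S^1\times\nu$.

Attach two $2$-handles to $B\times D^2$ along disjoint curves: $h_1$ along $\{pt\}\times c\subset S^1\times\nu$, and $h_2$ along $\{pt\}\times\del D^2\subset B\times D^2$ with the product framing. The manifold $(B\times D^2)\cup h_2$ lies in $B\times S^2$, so it has $w_2=0$. Choose the parity of the framing of $h_1$ so that $w_2$ still vanishes after $h_1$ is attached.

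On each of $h_1,h_2$ perform one $W^+(p)$-modification and one mirror image modification, with $p$ large. Denote the modified handles by $H_1',H_2'$ and the resulting manifold by $N$. By (W1) we have $w_2(N)=0$. Up to homotopy, $N$ is $B$ with two $2$-cells attached, one along a class of infinite order in $H_1(B)$ and the other trivially. Hence $H_2(N;\Z)\cong\Z$. A generator $\Si$ is formed by $\{pt\}\times D^2$ and a connected oriented surface in $H_2'$. By (W1), a neighborhood of $\Si$ embeds in $S^2\times D^2$, so the normal bundle of $\Si$ is trivial.

For a knot $K$ with exterior $E(K)$, let $N_K$ be obtained by replacing $S^1\times\nu$ with $S^1\times E(K)$. Here the meridian of $K$ is glued to $c$, and the Seifert longitude to the meridian of $\nu$. The surface $\Si$ meets $S^1\times\nu$ in two meridian disks of $\nu$. Replacing them by Seifert surfaces gives a connected oriented surface $\Si_K\subset N_K$, again with trivial normal bundle.

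\begin{lem}\label{lem:homeo}
If $K$ has Arf invariant zero, then $N_K$ is homeomorphic to $N$, and $\Si_K$ generates $H_2(N_K;\Z)$.
\end{lem}
\begin{proof}
Put $Q=(S^1\times\nu)\cup H_1'$ and $Q_K=(S^1\times E(K))\cup H_1'$. Both are orientable. Since $H_1'$ kills $c$, which normally generates the knot group, both have fundamental group $\Z$, generated by the circle factor. The usual degree one map $f_0\colon E(K)\to\nu$ is a homology equivalence and is the identity on the boundary. It induces a map $f\colon Q_K\to Q$ which is a homology equivalence on universal covers, by the Mayer--Vietoris sequence. So $f$ is a homotopy equivalence rel boundary, and it is simple because $\operatorname{Wh}(\Z)=0$.

The normal invariant of $f_0$ in $[\nu/\del\nu,G/TOP]\cong\Z_2$ is the Arf invariant of $K$. Hence $f$ has trivial normal invariant. The topological surgery sequence of $Q$ rel boundary is exact, since $\Z$ is a good group \cite[Theorem~11.3A]{FQ}. The group $L_5(\Z[\Z])\cong\Z$ acts trivially on the structure set. Indeed, its generator is the obstruction of the product of $S^1$ with the normal map from the $E_8$-manifold to $S^4$, and this product can be summed with $Q\times[0,1]$ along a circle generating $\pi_1$. Thus $f$ is homotopic rel boundary to a homeomorphism, which we extend by the identity. It takes $[\Si_K]$ to $[\Si]$.
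\end{proof}

\begin{lem}\label{lem:growth}
There is a constant $C$ with the following property. If $K$ is fibered, then every connected oriented surface in $N_K$ representing $\pm[\Si_K]$ has genus at least $2g(K)-C$.
\end{lem}
\begin{proof}
The orientation cover $\widetilde N$ is $T^2\times D^2$ with four modified handles. Each of them carries one modification of each handedness. By (W1), $\widetilde N$ embeds in the manifold in which the four mirror image modifications are undone. Regard $T^2\times D^2$ as the unit cotangent disk bundle of $T=T^2\times\{0\}$, and make the four unmodified attaching circles Legendrian. For large $p$, property (W2) and stabilization allow us to attach all the handles as Weinstein handles. Capping off \cite{LM,EH}, we embed $\widetilde N$ in a closed symplectic manifold $W$ with $b_2^+>1$, in which $T$ is Lagrangian.

The preimage $\widetilde\Si$ of $\Si$ meets $T^2\times D^2$ in two equally oriented disks $\{pt\}\times D^2$, so $T\cdot\widetilde\Si=\pm2$. In particular $T$ is homologically essential, and it becomes symplectic after a perturbation of the symplectic form \cite{Go1}. Let $\kappa$ be the canonical class of $W$.

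The curve $c$ lifts to two parallel longitudes of the double cover of $S^1\times D^2$. Replacing their neighborhoods by copies of $E(K)$ turns this solid torus into the exterior of $K\#K$. Thus the orientation cover $\widetilde N_K$ embeds in the result of knot surgery on $W$ along $T$ with the fibered knot $K\#K$. This manifold is symplectic with canonical class $\kappa+4g(K)\,PD[T]$, under the natural identification of homology groups \cite{FS}. The identification takes the preimage $\widetilde\Si_K$ of $\Si_K$ to $[\widetilde\Si]$.

Suppose that a surface of genus $g$ represents $[\Si_K]$. Its preimage is connected of genus $2g-1$ or has two components of genus $g$. Adding tubes, we represent $[\widetilde\Si_K]$ by a connected surface of genus $2g+1$. This class has square zero, because it is invariant under the orientation reversing deck transformation. The adjunction inequality \cite{GS} now gives
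\[
4g\geq 8g(K)-|\langle\kappa,[\widetilde\Si]\rangle| ,
\]
and the last term does not depend on $K$.
\end{proof}

\section{Fold maps on the examples}\label{sec:maps}

We use the following case of Saeki's existence theorem.

\begin{thm}[{\cite[Theorem~3.1]{Sa}}]\label{thm:saeki}
Let $F_0,F_1$ be disjoint, nonempty, closed, orientable surfaces in a closed, connected, oriented $4$-manifold $X$. Assume that $F_0\cup F_1$ is dual mod $2$ to $w_2(X)$, that every component of $F_1$ has square zero, and that
\[
\chi(F_0)-\chi(F_1)=\chi(X),\qquad F_0\cdot F_0=3\sigma(X).
\]
Then some fold map $X\to\R^3$ has definite locus $F_0$ and indefinite locus $F_1$.\qed
\end{thm}

A fold map on a compact manifold, without singularities near the boundary, can be made stable. To see this, extend it smoothly to the double if there is boundary, and perturb it slightly. On the original manifold it remains a fold map, and its singular set moves by an isotopy. We do this below without further comment.

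The next proposition is the doubling construction of \cite{KS}, applied to an arbitrary surface and framing.

\begin{prop}\label{prop:fold}
Let $\Si$ be a connected surface of genus $g$ generating $H_2(X_r(J))$. There is a fold map on $X_r(J)$ whose definite locus is $\Si$ and whose indefinite locus is a null-homologous surface of genus $g+1$.
\end{prop}
\begin{proof}
The double of $X_r(J)$ has $\chi=4$ and $\sigma=0$. Let $F_0$ be the union of $\Si$ and its mirror copy, so that $F_0\cdot F_0=r-r=0$. The second homology of the double has a basis consisting of $\Si$ and the doubled cocore, a sphere of square zero. The surface $F_0$ has intersection number $r$ with the first and even intersection number with the second, so it is characteristic. Let $F_1$ consist of two unknotted surfaces of genus $g+1$ in small balls, one in each half. Then $\chi(F_0)-\chi(F_1)=4$. Apply Theorem~\ref{thm:saeki} and restrict to $X_r(J)$.
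\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:traces}]
Singular components are embedded surfaces, so $\sg^1(X_r(J),A)\geq\gsh^r(J)$. Proposition~\ref{prop:fold} gives the opposite inequality. Now apply Theorem~\ref{thm:knots}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Let $K$ be the torus knot $T_{2,8l+1}$, which is fibered of genus $4l$ and has Arf invariant zero. By Lemmas~\ref{lem:homeo} and \ref{lem:growth}, the manifolds $N_K$ are all homeomorphic to $N$, and $\sg^1(N_K,A)\geq8l-C$. It remains to show that these values are finite, since we can then pass to a subsequence.

The manifold $N_K$ has the homotopy type of a $2$-complex and $w_2(N_K)=0$. Hence there is a bundle epimorphism $TN_K\to\R^3$. Write a neighborhood of $\Si_K$ as $\Si_K\times\R^2$. The inclusion $SO(3)\subset SO(4)$ is $2$-connected, so over this neighborhood the epimorphism is homotopic to one which factors through the projection to $T(\Si_K\times\R)$. By the Smale--Hirsch theorem we may assume that there it is the differential of
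\[
(x,s,t)\mapsto\iota(x,s)
\]
for an immersion $\iota\colon\Si_K\times\R\to\R^3$. Since $\del N_K\neq\emptyset$ and the complement of $\Si_K$ is connected, $N_K$ is built from $\Si_K\times D^2$ with handles of index at most $3$. By the relative form of Phillips' theorem \cite{Ph}, the map on $\Si_K\times D^2$ extends to a submersion $N_K\to\R^3$.

Choose a Morse function $\psi(s,t)$ on $D^2$ which equals $s$ near $\del D^2$ and has exactly two critical points, a minimum and a saddle. On $\Si_K\times D^2$ replace the submersion by $\iota(x,\psi(s,t))$. The result is a fold map whose singular set consists of two parallel copies of $\Si_K$, one of them definite. So $\sg^1(N_K,A)<\infty$.
\end{proof}

\subsection*{The closed case}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $W_0=5\CP\#29\bCP$, which contains a sphere of square $-1$. For $g\geq1$ let $W_g$ be the result of knot surgery on the elliptic surface $E(3)$ along a regular fiber $T$, using the torus knot $T_{2,2g-1}$ of genus $g-1$. By \cite{FS}, $W_g$ is homeomorphic to $E(3)$, and hence to $W_0$. It has simple type, and its Seiberg--Witten basic classes are odd multiples of $T$, among them $(2g-1)T$. In particular $T$ is characteristic.

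Let $\Si\subset W_g$ be a connected surface of square $-1$. Then $T\cdot\Si$ is odd. If $\Si$ were a sphere, the reflection in it would be induced by a diffeomorphism and would carry $(2g-1)T$ to a basic class which is not a multiple of $T$. So $g(\Si)>0$, and the adjunction inequality for surfaces of negative square in manifolds of simple type \cite{OS} gives
\[
2g(\Si)-2\geq-1+(2g-1)|T\cdot\Si|\geq2g-2 .
\]
Thus $\sg^1(W_g,A)\geq g$.

A section of $E(3)$, with a disk replaced by a Seifert surface, is a surface in $W_g$ of genus $g-1$ and square $-3$. It meets a regular fiber away from the surgery once. Resolving this intersection gives a surface of genus $g$ and square $-1$.

So for every $g\geq0$ we have a surface $\Si\subset W_g$ of genus $g$ and square $-1$, and we must make it singular. The orthogonal complement of $[\Si]$ is unimodular and indefinite, of rank $33$ and signature $-23$. It is therefore $5\langle1\rangle\oplus28\langle-1\rangle$. In it take the characteristic vector with coordinate $3$ in six of the negative summands and $1$ elsewhere. This vector has square $-71$. Represent it by a connected surface, and remove the intersections with $\Si$ in pairs by tubing along $\Si$. Let $F_0$ be the union of the resulting surface and $\Si$. Then $F_0$ is characteristic and $F_0\cdot F_0=-72=3\sigma(W_g)$. Let $F_1$ be an unknotted surface in a small ball with $\chi(F_1)=\chi(F_0)-36$. Theorem~\ref{thm:saeki} gives a fold map with $\Si$ as a definite component.
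\end{proof}

\section{Canonical framings on the boundary}\label{sec:framings}

A stable framing of an integral homology sphere has a \emph{total defect} $(d,h)\in\Z^2$, consisting of its degree and its Hirzebruch defect. The total defects which occur form a coset of the lattice spanned by $(0,4)$ and $(-1,2)$. A framing is \emph{canonical} if it minimizes $2|d|+|h|$ \cite{KiMe}.

Consider an admissible fold map on $X_{-1}(J)$, with definite locus $F_0$ and indefinite locus $F_1$. Suppose that the components of $F_0$ represent $k_1,\dots,k_u$ times the generator. By \cite[Section~4]{KS}, the induced framing of the boundary has total defect
\begin{equation}\label{eq:defect}
(d,h)=\Bigl(2-\chi(F_0)+\chi(F_1),\ 3-\sum_l k_l^2\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
We follow the argument of \cite{KS}, keeping track of the genus. Apply Proposition~\ref{prop:fold} to a surface of genus $g_i$ in $X_i$. By \eqref{eq:defect}, the resulting map has total defect $(0,2)$. In the coset of $(0,2)$ the minimum of $2|d|+|h|$ is attained exactly at $(0,\pm2)$ and $(\pm1,0)$. So the framing is canonical, and $\sg(X_i,\mathcal A)\leq g_i$.

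Conversely, for an admissible fold map the degree $d$ in \eqref{eq:defect} is even. If the framing is canonical, it follows that $\sum k_l^2$ is $1$ or $5$. Then some $k_l$ equals $\pm1$, and the corresponding definite component has genus at least $\gsh^{-1}(J_i)=g_i$.
\end{proof}

\section{Appendix: Legendrian plumbings and band sums}

\begin{proof}[Proof of Lemma~\ref{lem:leg}]
We work in $\R^3$ with the contact form $dz-y\,dx$, and call the $z$-direction vertical.

\emph{Shortening the arc.} Isotope $\alpha$ to a Legendrian arc which is not tangent to $u$ or $v$ at its ends. At each end we may choose on which side of the knot, within the contact plane, the arc leaves. In a standard neighborhood of $\alpha$ the arc is the segment $0\leq y\leq1$ of the $y$-axis, and $u$, $v$ are the $1$-jets of the functions $0$ and $f(x)=x$ on a short interval. We choose the sides so that both knots are oriented by increasing $x$.

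Deform $f$ within this neighborhood, keeping $0$ as its only zero and keeping $f'(0)>0$, until $f$ has a nondegenerate local minimum at a small $x_0>0$ with $f(x_0)$ as small as we like. This is a Legendrian isotopy of $L$. The straight segments joining the points of $u$ and $v$ over $x\in[0,x_0]$ give an isotopy from $\alpha$ to the short vertical chord over $x_0$.

\emph{Proof of (2).} Interchange the two strands of the front near $x_0$ by inserting a crossing. This is an oriented band sum along the chord. The crossing is positive, since the strands have the same direction, and the cusps are unchanged. Hence the rotation numbers add, and the total Thurston--Bennequin number $\tb(u)+\tb(v)+2\lk(u,v)$ increases by one.

\emph{Proof of (1).} Lower $f(x_0)$ to $0$. Now $\Gamma=u\cup v$ is a Legendrian graph with one vertex $q$, where the tangent lines of $u$ and $v$ are distinct. We return to the global coordinates. Let $F$ be a thin surface with spine $\Gamma$ which is tangent to the contact planes along $\Gamma$. It is a plumbing along $\alpha$, and its projection to the $xy$-plane is an immersion. Use the vertical lines to measure height above $F$.

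The curve $\del F$ runs twice along each loop of $\Gamma$, and it turns through the four corners at $q$. For each corner choose a Legendrian arc whose projection rounds off that corner inside its quadrant, and which near its ends is a vertical translate of $\Gamma$. The heights of its two ends differ by the area cut off. Fix a small $\ep>0$, make these areas much smaller than $\ep$, and place the four arcs, in their order along $\del F$, at heights approximately
\[
\ep,\quad 0,\quad -\ep,\quad 0 .
\]

Away from $q$, each loop of $\Gamma$ has a neighborhood identified with a neighborhood of the zero section in a $1$-jet space, preserving the contact form. Join consecutive corners by $1$-jets of functions which are constant near their ends. Along each loop, suitably oriented, one strand rises from about $0$ to about $\ep$, and the other rises from about $-\ep$ to about $0$. We can therefore choose the first function to be everywhere larger than the second. This gives an embedded Legendrian knot $w$ close to $\Gamma$.

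Push each strand horizontally to its own side of the band, and each corner into its own quadrant. Strands over the same point of $\Gamma$ have different heights, so this is an isotopy. Afterwards the curve projects homeomorphically to a curve in $F$ parallel to $\del F$, and we flatten it vertically. Thus $w$ is isotopic to $\del F$ in the complement of the other components of $L$.

The vertical direction is never tangent to the curve during this isotopy. At the start it defines the contact framing, and at the end it defines the framing of the Seifert surface $F$. So $\tb(w)=0$. Moreover, the projections to the $xy$-plane form a regular homotopy. Hence $\rot(w)$ is the rotation number of the boundary of the immersed surface $F$, which is $\pm\chi(F)=\mp1$.
\end{proof}

\end{document}
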